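# Strongly robust toric ideals: a proof of Sullivant's bound, and robust ideals that are not strongly robust

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every strongly robust toric ideal of codimension $r$ has at least $r$ mixed bouquets. This answers a question of Sullivant and an earlier question of Petrović, Thoma and Vladoiu. More precisely, the vertices of the strongly robust complex $\Delta_T$ always index linearly independent columns of $T$. We also answer a question of Boocher, Brown, Duff, Lyman, Murayama, Nesky and Schaefer by constructing robust toric ideals that are not strongly robust. The first example has codimension three, the least possible, and the larger ones violate Sullivant's bound. Finally, we show that $\Delta_T$ is a simplex in codimension at most three, but not in general. No proof uses a computer.

## 1. Introduction

Let $A$ be an integer matrix with $n$ columns and $\ker_{\mathbb Z}A\cap\mathbb N^n=\{0\}$. Let $I_A\subset K[X_1,\dots,X_n]$ be its toric ideal. The ideal is *robust* if its universal Gröbner basis is a minimal generating set [BR]. It is *strongly robust* if its Graver basis is a minimal generating set [Su]. Strongly robust ideals are robust, and the classical examples are the Lawrence ideals [St, Ch. 7].

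The *Gale vectors* of $A$ are the restrictions of the coordinate functions to $\ker A$. A (non-free) *bouquet* is a parallel class of nonzero Gale vectors. It is *mixed* if two of its members point in opposite directions. If all non-free bouquets are mixed, as for Lawrence ideals, then $I_A$ is strongly robust [PTV, Cor. 4.4]. The converse is false. The following questions ask how far robust and strongly robust ideals can be from Lawrence ideals.

**Question 1** (Petrović–Thoma–Vladoiu [PTV, Question 4.6]). Does every nonzero strongly robust toric ideal have a mixed bouquet?

**Question 2** (Sullivant [Su]; see also [KTV2, KTV3]). Does every strongly robust toric ideal of codimension $r$ have at least $r$ mixed bouquets?

**Question 3** (Boocher et al. [B+, Question 6.1]). Is every robust toric ideal strongly robust?

A matrix $T$ is *simple* if all its bouquets are singletons. Kosta, Thoma and Vladoiu [KTV1] attached to such a matrix a simplicial complex $\Delta_T$, the *strongly robust complex*. A toric ideal with bouquet ideal $I_T$ is strongly robust exactly when its non-mixed bouquets form a face of $\Delta_T$. In these terms, Question 2 asks whether $\dim\Delta_T<\operatorname{rank}T$.

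### Previous results

Questions 1 and 2 were known to have positive answers in the following cases:

- in codimension at most two [Su];
- when the bouquet ideal defines a monomial curve, in which case $\Delta_T$ has at most one vertex [KTV2];
- when the bouquet ideal comes from a configuration in general position [KTV3].

Question 3 was known to have a positive answer for ideals generated by quadrics [BR], for toric ideals of graphs [B+], and in codimension two [KTV1].

### New results

We settle all three questions.

**Theorem A.**

1. *Let $I_A$ be strongly robust of codimension $r$. Then the Gale vectors in its mixed bouquets span a space of dimension $r$. Equivalently, the columns of $A$ outside the mixed bouquets are linearly independent. In particular, there are at least $r$ mixed bouquets, and $n\ge 2r$.*
2. *For every simple $T$, the columns indexed by the vertices of $\Delta_T$ are linearly independent. Thus $\Delta_T$ has at most $\operatorname{rank}T$ vertices, and $\dim\Delta_T<\operatorname{rank}T$.*

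The bound is attained in every rank by examples in [KTV3]. Part 2 is stronger than Question 2 requires, since it bounds the whole vertex set. Its rank one case is the theorem of [KTV2] quoted above.

**Theorem B.** *For every $k\ge1$ there is a standard graded toric ideal of codimension $2k+1$ in $6k+4$ variables that is robust, is not strongly robust, and has exactly $k+2$ mixed bouquets.*

So Question 3 has a negative answer in codimension three, the first case not covered by [KTV1]. For $k\ge2$ we have $k+2<2k+1$, so the word "strongly" cannot be removed from Theorem A.

Theorem A follows from a fact about arbitrary lattices. Call a bouquet *essential* if there are $u,v\in\ker_{\mathbb Z}A$ that have opposite signs exactly in the coordinates of that bouquet, and whose sum is zero or lies in the Graver basis. In a strongly robust ideal, essential bouquets must be mixed. We prove that the essential bouquets of every lattice span the dual space (Theorem 3.4). In low codimension they are the only obstruction.

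**Theorem C.**

1. *Suppose that $I_A$ has codimension at most three, or that its Graver basis consists of circuits. Then $I_A$ is strongly robust if and only if every essential bouquet is mixed. For a simple $T$ satisfying either hypothesis, $\Delta_T$ is a simplex (possibly $\{\emptyset\}$).*
2. *There is a simple $T$ of codimension six for which $\Delta_T$ is not a simplex.*

## 2. Preliminaries

Let $L\subset\mathbb Z^n$ be a lattice of rank $r\ge1$ with real span $V$. Let $\ell_1,\dots,\ell_n\in V^*$ be the coordinate forms, that is, the Gale vectors. We call $L$ *positive* if $L\cap\mathbb N^n=\{0\}$.

We will specify examples by listing $n$ integral linear forms on $\mathbb Z^r$. If the forms generate the dual lattice, they embed $\mathbb Z^r$ as a saturated sublattice of $\mathbb Z^n$. They then define a toric ideal of codimension $r$.

Let $\mathcal H$ be the set of hyperplanes $\ker\ell_i\subset V$ with $\ell_i\neq0$. These hyperplanes correspond to the non-free bouquets, and we call a hyperplane *mixed* if its bouquet is. A *chamber* of an arrangement is the closure of a connected component of its complement. The chambers of $\mathcal H$ are pointed rational cones.

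A hyperplane *separates* two vectors if they lie in opposite open half-spaces. A family of vectors is *conformal* if no member of $\mathcal H$ separates two of them. We will repeatedly use the following observation.

> $(*)$ If $H$ separates no two of $x_1,\dots,x_m$, then each closed half-space bounded by $H$ that contains $\sum x_j$ contains every $x_j$.

The *Graver basis* $G$ is the set of nonzero elements of $L$ that are not conformal sums of two nonzero elements of $L$. It depends only on $L$ and $\mathcal H$. It is finite, and its binomials $X^{g^+}-X^{g^-}$ include the universal Gröbner basis [St, Ch. 4]. By induction on the $1$-norm, every element of $L$ is a conformal sum of elements of $G$.

For $w\in L$ put
$$F(w)=\{u\in L:\ \ell_i(u)\le\max(0,\ell_i(w))\text{ for all }i\}.$$
The map $u\mapsto X^{w^+-u}$ identifies $F(w)$ with the set of monomials of the same multidegree as $X^{w^+}$. We have
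$$u\in F(w)\iff\text{there is no }i\text{ with }\ell_i(u)>0>\ell_i(w-u).\tag{1}$$
This has two immediate consequences.

- The pair $u,\ w-u$ is conformal if and only if both vectors lie in $F(w)$.
- If $u\in F(w)$, then no mixed hyperplane separates $u$ from $w-u$.

For positive $L$, a nonzero $w$ is *indispensable* if $F(w)=\{0,w\}$. This holds exactly when its binomial belongs, up to a scalar, to every binomial generating set [CKT]. The ideal is strongly robust if and only if every element of $G$ is indispensable; see [Su, §2] and [KTV1, §1].

Finally, let $T$ be simple with $s$ columns, and let $L=\ker_{\mathbb Z}T$. For $\omega\subseteq\{1,\dots,s\}$, let $L_\omega$ be the lattice $L$ embedded by the forms
$$\ell_1,\dots,\ell_s\quad\text{and}\quad-\ell_j\ \ (j\notin\omega).$$
This is the kernel of the partial Lawrence lifting $\Lambda(T)_\omega$. By [KTV1, Thm. 3.7],
$$\omega\in\Delta_T\iff L_\omega\text{ is strongly robust}.\tag{2}$$
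All the $L_\omega$ have the same arrangement and the same Graver basis. A hyperplane $\ker\ell_i$ is mixed in $L_\omega$ exactly when $i\notin\omega$.

## 3. Proof of Theorem A

### 3.1. Essential hyperplanes

**Definition.** A hyperplane $H\in\mathcal H$ is *essential* if there are $u,v\in L$, separated by $H$ and by no other member of $\mathcal H$, such that $u+v\in G\cup\{0\}$. Let $\mathcal E$ be the set of essential hyperplanes.

**Lemma 3.1.**

1. *If $L$ is positive and strongly robust, then every essential hyperplane is mixed.*
2. *If $T$ is simple and $\ell_i\ne0$, then $\{i\}\in\Delta_T$ if and only if $\ker\ell_i$ is not essential.*

*Proof.* Let $u,v$ witness that $H$ is essential, and suppose that $H$ is not mixed. After interchanging $u$ and $v$ if necessary, every $\ell_i$ with kernel $H$ is negative on $u$. No other hyperplane separates $u$ and $v$, so (1) gives $u\in F(u+v)$. Both $u$ and $v$ are nonzero. If $u+v=0$, then $-u\in\mathbb N^n$, contrary to positivity. Otherwise $u+v$ is a Graver element that is not indispensable. This proves part 1. By (2), it also proves "only if" in part 2.

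Conversely, suppose $\{i\}\notin\Delta_T$. In $L_{\{i\}}$ there are then $g\in G$ and $u\in F(g)\setminus\{0,g\}$. Some hyperplane separates $u$ from $g-u$, because $g\in G$. No mixed hyperplane does. So $\ker\ell_i$ is the only separating hyperplane, and it is essential. $\square$

For monomial curves, part 2 is a reformulation of the criterion in [KTV2, §5].

### 3.2. A length function

In the rest of this section, $L$ need not be positive or saturated. For $x\in V$ define
$$\varphi(x)=\max\Big\{\sum_{g\in G}\lambda_g:\ x=\sum_{g\in G}\lambda_g\,g,\ \ \lambda_g\in\mathbb R_{\ge0},\ \ \{g:\lambda_g>0\}\text{ conformal}\Big\}.$$

**Lemma 3.2.** *The function $\varphi$ is well defined, continuous and positively homogeneous. It is concave on each chamber of $\mathcal H$. Moreover $\varphi(0)=0$, $\varphi(x)>0$ for $x\neq0$, and $\varphi(x)\ge1$ for $x\in L\setminus\{0\}$.*

*Proof.* Let $C$ be a chamber containing $x$. By $(*)$, a conformal representation of $x$ uses only elements of $G\cap C$. Conversely, any family of vectors in $C$ is conformal. Hence
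$$\varphi(x)=\max\Big\{\sum\lambda_g:\ x=\sum_{g\in G\cap C}\lambda_g\,g,\ \ \lambda_g\ge0\Big\}.\tag{3}$$
The set $G\cap C$ generates the monoid $L\cap C$, and hence the cone $C$. So this linear program is feasible. It is bounded because $\sum\lambda_g\le\sum\lambda_g\|g\|_1=\|x\|_1$.

By duality, $\varphi(x)$ is the minimum of $\xi(x)$ over the finitely many vertices $\xi$ of the pointed polyhedron
$$\{\xi\in V^*:\ \xi(g)\ge1\text{ for all }g\in G\cap C\}.$$
So $\varphi$ is continuous and concave on $C$. Finitely many closed chambers cover $V$, so $\varphi$ is continuous on $V$. The other assertions follow directly from (3). $\square$

For a positively homogeneous function on a convex cone, concavity is the same as superadditivity. The key point is that $\varphi$ can fail to be concave only across essential hyperplanes.

**Proposition 3.3.** *If no essential hyperplane separates $x,y\in V$, then*
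$$\varphi(x+y)\ge\varphi(x)+\varphi(y).$$

*Proof.* **Step 1: crossing one hyperplane.** Let $H=\ker\ell_i$ be a hyperplane that is not essential. Let $U$ be a chamber of the arrangement $\mathcal H\setminus\{H\}$. We prove the inequality for $x,y\in U$.

By continuity we may assume that $x$ and $y$ are rational. Their programs (3) then have rational optimal solutions, and by $(*)$ these use only vectors in $U$. After multiplying $x$ and $y$ by a common positive integer, the solutions are integral. We obtain an expression
$$x+y=u_1+\dots+u_m,\qquad m=\varphi(x)+\varphi(y),\qquad u_j\in(L\cap U)\setminus\{0\}.$$
Among all such expressions with exactly $m$ terms, choose one that minimizes $\sum_j|\ell_i(u_j)|$.

Suppose that $H$ separates two terms, say $u_1$ and $u_2$. No other hyperplane separates them, since both lie in $U$. As $H$ is not essential, $u_1+u_2$ is nonzero and is not in $G$. Therefore
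$$u_1+u_2=u_1'+u_2'$$
for a conformal pair of nonzero lattice vectors $u_1',u_2'$. By $(*)$, both lie in $U$. Moreover,
$$|\ell_i(u_1')|+|\ell_i(u_2')|=|\ell_i(u_1+u_2)|<|\ell_i(u_1)|+|\ell_i(u_2)|.$$
This contradicts minimality.

Hence $u_1,\dots,u_m$ are conformal, and by $(*)$ they lie in one chamber of $\mathcal H$. Lemma 3.2 gives $\varphi(x+y)\ge\sum\varphi(u_j)\ge m$. Thus $\varphi$ is concave on $U$.

**Step 2: from local to global.** Suppose that no essential hyperplane separates $x$ and $y$. By $(*)$, they lie in a common chamber $D$ of $\mathcal E$, where $D=V$ if $\mathcal E$ is empty. By continuity we may perturb them within $D$ so that

- neither lies on a member of $\mathcal H$, and
- $y$ lies in none of the proper subspaces $(H\cap H')+\mathbb Rx$, for distinct $H,H'\in\mathcal H$.

The segment $[x,y]$ then lies in the interior of $D$. Each of its points lies on at most one member of $\mathcal H$, and that member is not essential. By Lemma 3.2 and Step 1, $\varphi$ is concave in a neighbourhood of each point of the segment. A locally concave function on an interval is concave. Evaluating at the midpoint and using homogeneity gives the inequality. $\square$

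**Theorem 3.4.** *For every lattice $L\subset\mathbb Z^n$, the essential hyperplanes intersect only in $0$. In particular, there are at least $\operatorname{rank}L$ of them.*

*Proof.* Let $z\in V$ lie on every essential hyperplane. Then none of them separates $z$ from $-z$. Proposition 3.3 gives
$$0=\varphi(0)\ge\varphi(z)+\varphi(-z).$$
By Lemma 3.2, $z=0$. $\square$

*Proof of Theorem A.* For part 1, Lemma 3.1 and Theorem 3.4 show that the mixed hyperplanes intersect only in $0$. So their forms span $V^*$. Equivalently, no nonzero vector of $\ker A$ is supported outside the mixed bouquets. Each bouquet spans a line in $V^*$, so there are at least $r$ mixed bouquets. Each has at least two members, so $n\ge2r$.

For part 2, let $z\in\ker T$ be supported on the vertices of $\Delta_T$. By Lemma 3.1, each essential hyperplane is $\ker\ell_i$ for an index $i$ that is not a vertex. So $z$ lies on every essential hyperplane, and $z=0$. $\square$

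Saturation was not used, so part 1 holds for all positively graded lattice ideals. When every chamber is a unimodular cone, $\varphi$ is the piecewise linear function equal to $1$ on the primitive ray generators. In that case, the last step is the familiar argument that the canonical divisor of a complete toric variety is not nef.

## 4. Proof of Theorem B

### 4.1. The construction

On $\mathbb Z^3$ consider the four forms
$$\beta_0=-x-y-z,\qquad\beta_1=-x+y+z,\qquad\beta_2=x-y+z,\qquad\beta_3=x+y-z.$$
They span the dual space, they sum to zero, and they are congruent to one another modulo $2$. They are permuted by permutations of the coordinates and by even numbers of sign changes. We call these transformations *symmetries*.

Let $\Gamma$ be a tree with $k$ vertices of degree three, called *nodes*, and $k+2$ leaves. Its edge set $E$ has $2k+1$ elements. For $u\in\mathbb Z^E$ and a node $\nu$, let $u_\nu\in\mathbb Z^3$ be the restriction of $u$ to the three edges at $\nu$. Equip $L=\mathbb Z^E$ with the forms

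- $\beta_0(u_\nu),\dots,\beta_3(u_\nu)$, for every node $\nu$;
- $u_e$ and $-u_e$, for every edge $e$ that ends in a leaf.

Gluing along a trivalent tree in this way is in the spirit of the phylogenetic models of [BW].

There are $4k+2(k+2)=6k+4$ forms. The group they generate contains the leaf coordinates. If it contains two of the coordinates at a node, it contains the third. Working inwards from the leaves, we see that it is the whole dual lattice. So the forms define a toric ideal $I_\Gamma$ of codimension $2k+1$.

The forms sum to zero, so $I_\Gamma$ is standard graded and $L$ is positive. The only proportional forms are the pairs $\pm u_e$. Hence there are exactly $k+2$ mixed bouquets.

Call $w\in\{0,\pm1\}^E$ a *signed subtree* if its support is nonempty and connected. Call it a *signed path* if, in addition, the support does not contain all three edges at any node.

**Theorem 4.1.** *The Graver basis of $I_\Gamma$ consists of the signed subtrees. The universal Gröbner basis consists of the signed paths, and these are all indispensable.*

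Theorem B follows. The universal Gröbner basis generates $I_\Gamma$ and consists of indispensable binomials, so $I_\Gamma$ is robust. The Graver basis is strictly larger, so $I_\Gamma$ is not strongly robust.

### 4.2. Proof of Theorem 4.1

**Step 1: a local decomposition.** We claim that every $p=(x,y,z)\in\mathbb Z^3$ is a sum of vectors in $\{0,\pm1\}^3$ that are conformal for the seven forms $x,y,z,\beta_0,\dots,\beta_3$.

The set of seven planes is invariant under all coordinate permutations and all sign changes. So assume $x\ge y\ge z\ge0$. If $x\ge y+z$, use
$$p=y\,(1,1,0)+z\,(1,0,1)+(x-y-z)\,(1,0,0).$$
Otherwise the values $\beta_1,\beta_2,\beta_3$ at $p$ are nonnegative and have a common parity $\delta\in\{0,1\}$. Then use
$$p=\delta\,(1,1,1)+\tfrac{\beta_1-\delta}{2}\,(0,1,1)+\tfrac{\beta_2-\delta}{2}\,(1,0,1)+\tfrac{\beta_3-\delta}{2}\,(1,1,0).$$
Both sums are conformal.

**Step 2: every Graver element is a signed subtree.** Let $w\in G$, and fix a decomposition of each $w_\nu$ as in Step 1. Choose an edge $e$ with $w_e\neq0$ and set $u_e=\operatorname{sign}(w_e)$. Extend $u$ outwards along the tree. On reaching a node $\nu$ through an edge $f$, proceed as follows.

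- If $u_f=0$, put $u_\nu=0$.
- If $u_f\ne0$, let $u_\nu$ be a summand of $w_\nu$ whose $f$-coordinate is nonzero.

Every nonzero coordinate of a summand equals the sign of the corresponding coordinate of $w$. So these choices exist and agree on shared edges. The resulting $u$ is a signed subtree, and the pair $u,\ w-u$ is conformal. Hence $w=u$.

**Step 3: the fibre of a signed subtree.** Let $w$ be a signed subtree and let $u\in F(w)$.

First, $w_e=0$ implies $u_e=0$. If $e$ ends in a leaf, this follows from the forms $\pm u_e$. Otherwise both ends of $e$ are nodes. Since the support of $w$ is connected, one end $\nu$ has $w_\nu=0$. The four numbers $\beta_i(u_\nu)$ are then nonpositive and sum to zero, so $u_\nu=0$.

Now consider a node with $w_\nu\neq0$. Up to symmetry there are four cases. In the table, $e_1,e_2,e_3$ are the unit vectors of $\mathbb Z^3$.

| $w_\nu$ | $(\beta_0,\beta_1,\beta_2,\beta_3)$ at $w_\nu$ | possible $u_\nu$ |
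|---|---|---|
| $(1,0,0)$ | $(-1,-1,1,1)$ | $0,\ w_\nu$ |
| $(1,1,0)$ | $(-2,0,0,2)$ | $0,\ w_\nu$ |
| $(1,1,1)$ | $(-3,1,1,1)$ | $0,\ w_\nu,\ e_1,\ e_2,\ e_3$ |
| $(-1,-1,-1)$ | $(3,-1,-1,-1)$ | $0,\ w_\nu,\ w_\nu+e_1,\ w_\nu+e_2,\ w_\nu+e_3$ |

In the first row, $u_\nu=(x,0,0)$ with $0\le x\le1$. In the second, $u_\nu=(x,y,0)$ with $x=y$ and $0\le x+y\le2$.

In the third row the conditions are $\beta_0\le0$ and $\beta_1,\beta_2,\beta_3\le1$. If the four values are even, they are all zero. If they are odd, then either they equal $(-3,1,1,1)$, or $\beta_0=-1$ and the others are $-1,1,1$ in some order. This gives the five listed vectors.

The fourth row follows from the third by translation, since $\ell(u)\le\max(0,-\ell(p))$ is equivalent to $\ell(u+p)\le\max(0,\ell(p))$.

Suppose that both $u$ and $w-u$ lie in $F(w)$. The table shows that $u_\nu\in\{0,w_\nu\}$ at every node. As the support of $w$ is connected, $u\in\{0,w\}$. Thus every signed subtree lies in $G$.

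If $w$ is a signed path, only the first two rows occur. The same conclusion then holds for every $u\in F(w)$. So signed paths are indispensable, and they belong to every reduced Gröbner basis.

**Step 4: no other signed subtree lies in a reduced Gröbner basis.** Suppose that the support of a signed subtree $w$ contains all three edges at a node $\nu$. Up to replacing $w$ by $-w$ and applying a symmetry at $\nu$, we have $w_\nu=(1,1,1)$.

Write $w=w^{(1)}+w^{(2)}+w^{(3)}$, where $w^{(j)}$ is the restriction of $w$ to the $j$th branch of $\Gamma$ at $\nu$. Then $w^{(j)}_\nu=e_j$. At every other node, and on every leaf edge, $w^{(j)}$ agrees with either $0$ or $w$. Hence $w^{(j)}\in F(w)$.

The monomials $m_j=X^{w^+-w^{(j)}}$ therefore have the same multidegree as $X^{w^+}$ and $X^{w^-}$. They satisfy
$$m_1m_2m_3=\big(X^{w^+}\big)^2X^{w^-}.\tag{4}$$
Let $y_0,\dots,y_3$ be the variables of the four forms at $\nu$. In these variables, the factors of $X^{w^+}$, $X^{w^-}$ and $m_j$ are $y_1y_2y_3$, $y_0^3$ and $y_0y_j^2$, respectively. So each $m_j$ shares a variable with $X^{w^+}$ and a variable with $X^{w^-}$.

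Fix a term order, and let $m$ be the larger of $X^{w^+}$ and $X^{w^-}$. By (4), $m_1m_2m_3\prec m^3$. Hence $m_j\prec m$ for some $j$. Dividing $m-m_j\in I_\Gamma$ by a common variable gives an element of $I_\Gamma$ whose leading monomial properly divides $m$. So $m$ is not a minimal generator of the initial ideal, and the binomial of $w$ is not in the reduced Gröbner basis.

Since the universal Gröbner basis is contained in the Graver basis, the proof is complete. $\square$

**Example 4.2.** For $k=1$ the ring is $K[p_1,p_2,p_3,q_1,q_2,q_3,y_0,y_1,y_2,y_3]$. The universal Gröbner basis consists, up to sign, of the nine indispensable binomials
$$p_iy_jy_l-q_iy_0y_i,\qquad p_ip_jy_l^2-q_iq_jy_0^2,\qquad p_iq_jy_j^2-q_ip_jy_i^2,$$
where $\{i,j,l\}=\{1,2,3\}$. The Graver basis has four further elements up to sign. One of them is
$$p_1p_2p_3y_1y_2y_3-q_1q_2q_3y_0^3=p_2p_3y_1\,(p_1y_2y_3-q_1y_0y_1)+q_1y_0\,(p_2p_3y_1^2-q_2q_3y_0^2).$$

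## 5. Proof of Theorem C

### 5.1. When essential bouquets are the only obstruction

The rank three case of the next lemma is a form of the height bound for Hilbert bases due to Ewald–Wessels [EW] and Liu–Trotter–Ziegler [LTZ]. We include a proof.

**Lemma 5.1.** *Let $g\in G$. If $g$ is a circuit, or if $r\le3$, then $\varphi(g)<2$.*

*Proof.* A conformal representation of a circuit $g$ can use only $g$ itself, so $\varphi(g)=1$.

Now let $r\le3$, and let $C$ be a chamber containing $g$. Take a basic optimal solution of (3). It has the form $g=\sum_{j=1}^d\lambda_jg_j$, with $\lambda_j>0$ and with $g_1,\dots,g_d$ linearly independent. If some $\lambda_j\ge1$, then $g-g_j\in L\cap C$. This forces $g=g_j$ and $\varphi(g)=1$.

So assume that all $\lambda_j<1$, and suppose that $\varphi(g)\ge2$. Then $d=3$, and
$$h=g_1+g_2+g_3-g=\sum(1-\lambda_j)g_j$$
is a nonzero point of $L\cap C$. For small $\varepsilon>0$, the expression
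$$g=\varepsilon h+\sum\big(\lambda_j-\varepsilon(1-\lambda_j)\big)g_j$$
has positive coefficients. By Lemma 3.2,
$$\varphi(g)\ge\varepsilon+\varphi(g)-\varepsilon\big(3-\varphi(g)\big).$$
Hence $\varphi(g)=2$, so $g$ is a lattice point of $2\operatorname{conv}(g_1,g_2,g_3)$. Lattice polygons have unimodular triangulations. Therefore $g$ is a sum of two lattice points of $\operatorname{conv}(g_1,g_2,g_3)$, contradicting $g\in G$. $\square$

*Proof of Theorem C, part 1.* Necessity is Lemma 3.1. Conversely, assume that every essential hyperplane is mixed. Suppose that $g\in G$ and $u\in F(g)\setminus\{0,g\}$. No mixed hyperplane separates $u$ from $g-u$, so no essential one does. Proposition 3.3 gives
$$\varphi(g)\ge\varphi(u)+\varphi(g-u)\ge2,$$
contrary to Lemma 5.1. So the ideal is strongly robust.

Applying this to each $L_\omega$ shows that the faces of $\Delta_T$ are exactly the sets containing no index of an essential hyperplane. These sets form a simplex. $\square$

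### 5.2. A strongly robust complex that is not a simplex

Let $L=\mathbb Z^6$, with coordinates $(a,b,t,x,y,z)$. Put
$$P=\{(i,j)\in\mathbb Z^2:\ -2\le i\le3,\ \ -2\le j\le3,\ \ 0\le i+j\le2\}.$$
This set has $16$ elements. Equip $L$ with two groups of forms:

- **(I)** $a,\ \ b,\ \ b-a$, and $f_{i,j}=t-ia-jb$ for $(i,j)\in P$;
- **(II)** $x,\ \ y,\ \ z,\ \ -x+y+z,\ \ x-y+z,\ \ x+y-z,\ \ 2t-x-y-z$.

These $26$ forms are pairwise non-proportional. They include all six coordinates, since $f_{0,0}=t$. So they define a simple matrix $T$ of codimension six. Give the forms $a$ and $b$ the indices $1$ and $2$.

We may make the lattice positive by changing the signs of some of the other $24$ forms. Indeed, every form lies in the span of the others, so there is a linear relation with all coefficients nonzero. Adding a large multiple of the relation $a+b+f_{1,1}-f_{0,0}=0$ makes the coefficients of $a$ and $b$ positive and keeps all coefficients nonzero. Now negate each form that has a negative coefficient. For $\omega\subseteq\{1,2\}$, these sign changes only permute the forms of $L_\omega$, so we ignore them below.

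We will show that $\{1\},\{2\}\in\Delta_T$ and $\{1,2\}\notin\Delta_T$. The two groups of forms share only the coordinate $t$, so we first treat them separately.

**Lemma 5.2.** *Let $q=(t,x,y,z)\in\mathbb Z^4$. Let $h$ be an integer between $0$ and $t$, inclusive, with $(|h|,|t|)\ne(1,2)$. Then there is $q'\in\mathbb Z^4$ with first coordinate $h$ such that $q'$ and $q-q'$ are conformal for the forms* (II).

*Proof.* If $h\in\{0,t\}$, take $q'=0$ or $q'=q$. Otherwise we may assume $t\ge3$, after negating $q$ and $h$ if necessary.

Consider the planes in $\mathbb R^3$ on which a coordinate is an integer, or on which one of $x\pm y\pm z$ is an even integer. They cut each unit cube into five lattice tetrahedra: four unimodular corners, and a central tetrahedron of normalized volume two. Let $\tau$ be one of these tetrahedra containing $(x,y,z)/t$. No form (II) changes sign on the cone over $\{1\}\times\tau$.

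Every lattice point of this cone is a sum of vertices of $\{1\}\times\tau$ and, in the central case, at most one copy of half the sum of the four vertices. So $q$ is a conformal sum of vectors with first coordinate $1$ and at most one vector with first coordinate $2$. Since $t\ge3$, a vector of the first kind occurs. Hence some subsum has first coordinate $h$. $\square$

**Lemma 5.3.** *Let $u,v\in\mathbb Z^3$, with coordinates $(a,b,t)$, be separated by $a=0$ and by no other hyperplane from* (I). *Put $p=u+v$. Then there is $c\in\mathbb Z^3\setminus\{0,p\}$ such that $c$ and $p-c$ are conformal for the forms* (I), *and $(|t(c)|,|t(p)|)\neq(1,2)$.*

*Proof.* After negating both vectors and interchanging them if necessary, we may assume that $b(u),b(v)\ge0$ and $a(u)>0>a(v)$. Then $(b-a)(v)>0$. Hence $(b-a)(u)\ge0$, and so $b(u)\ge1$. Consequently
$$b(p)\ge1,\qquad(b-a)(p)\ge1.\tag{5}$$

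Call the forms $f_{i,j}$ with a fixed $j$ *row $j$*. Each row has at least two members. Let $f$ and $f'=f-a$ be consecutive members of a row. Neither separates $u$ from $v$, so we may use $(*)$.

- If $f(p)\ge0\ge f'(p)$, then $f(v)\ge0\ge f'(v)$. This gives $a(v)\ge0$, which is false.
- If $f(p)\le0\le f'(p)$, then likewise $a(u)\le0$, which is false.

So the forms in any one row are all positive at $p$, or all negative at $p$.

Let $(i,j)\in P$. If $j<3$, then $P$ contains $(i,j+1)$ or $(i-1,j+1)$. By (5), the corresponding form has value at most $f_{i,j}(p)-1$ at $p$. Similarly, if $j>-2$, then $P$ contains $(i,j-1)$ or $(i+1,j-1)$, and the corresponding value is at least $f_{i,j}(p)+1$.

It follows that there is $m\in\{-3,\dots,3\}$ such that the positive rows are exactly those with $j\le m$. Moreover,
$$f_{i,j}(p)\ge m+1-j\quad(j\le m),\qquad f_{i,j}(p)\le m-j\quad(j>m).\tag{6}$$

If $m=3$, then all $f_{i,j}(p)\ge1$ and $t(p)\ge4$. Take $c=(0,0,1)$.

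If $m\le2$, let $m'\in\{-2,0,2\}$ be the even member of $\{m,m+1\}$, and take $c=(0,1,m')$. Then $f_{i,j}(c)=m'-j$. By (5) and (6), the value of each form (I) at $c$ lies between $0$ and its value at $p$. So $c$ and $p-c$ are conformal. Row $m'$ vanishes at $c$ but not at $p$, so $c\neq p$. Finally, $t(c)$ is even. $\square$

*Proof of Theorem C, part 2.* Let $u,v\in L$ be separated only by the hyperplane $a=0$, and put $w=u+v$. Apply Lemma 5.3 to their first three coordinates to obtain $c$. Since $t$ is one of the forms (I), $t(c)$ lies between $0$ and $t(w)$. Apply Lemma 5.2 to the last four coordinates of $w$, with $h=t(c)$, to obtain $q'$.

The vectors $c$ and $q'$ agree in the coordinate $t$. They combine to give $w'\in L\setminus\{0,w\}$ such that $w'$ and $w-w'$ are conformal. Thus $w\notin G\cup\{0\}$, so the hyperplane $a=0$ is not essential. The arrangement is symmetric in $a$ and $b$, so $b=0$ is not essential either. By Lemma 3.1, $\{1\}$ and $\{2\}$ are faces of $\Delta_T$.

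Now take
$$u=(1,1,2,1,1,1),\qquad v=(-1,-1,0,0,0,0),\qquad w=u+v=(0,0,2,1,1,1).$$
The last four forms in (II) are linearly independent and congruent to one another modulo $2$. Each equals $1$ at $w$. So on a conformal summand of $w$ they are all $0$ or all $1$, while $a=b=0$. That summand is therefore $0$ or $w$. Hence $w\in G$.

We have $f_{i,j}(u)=2-i-j\ge0$ and $f_{i,j}(v)=i+j\ge0$. The form $b-a$ and the forms (II) vanish at $v$. So only $a$ and $b$ separate $u$ from $v$, and both are negative at $v$. By (1), $v\in F(w)$ in $L_{\{1,2\}}$. Thus $w$ is not indispensable there, and $\{1,2\}\notin\Delta_T$. $\square$

## 6. Remaining questions

We do not know whether every nonzero robust toric ideal has at least one mixed bouquet. We also do not know whether $\Delta_T$ is always a simplex in codimensions four and five.
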